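# Precovers by almost projective modules: the optimal range in ZFC

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Modules are right modules over a unital ring $R$. A *$\mathcal C$-precover* of a module $N$ is a map $A\to N$ with $A\in\mathcal C$ through which every map from a member of $\mathcal C$ to $N$ factors. The class $\mathcal C$ is *precovering* if every module has a $\mathcal C$-precover.

Let $\kappa$ be regular and uncountable. A module is *$\kappa$-projective* if it has a family of $<\kappa$-generated projective submodules which is closed under unions of chains of length $<\kappa$, and such that every subset of size $<\kappa$ lies in a member of the family. Write $\mathcal P_\kappa$ for the class of these modules. By Herbera and Trlifaj [HT], $\mathcal P_{\aleph_1}$ is the class $\mathcal{FM}$ of flat Mittag-Leffler modules.

### Previous results

Šaroch [Š1, Theorem 3.3] proved that $\mathcal P_{\aleph_1}$ is precovering if and only if $R$ is right perfect. He showed that a non-projective countably presented flat module has no $\mathcal{FM}$-precover. The theorem was known earlier for $\mathbb Z$ [EGPT] and for countable rings [BŠ]. Ben Yassine and Trlifaj [BT] extended it by showing that a class of flat relative Mittag-Leffler modules is precovering only if it contains all flat modules.

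Bazzoni and Šťovíček [BŠ] proved that, over a countable ring, $\mathcal{FM}^\perp=\operatorname{Ker}\operatorname{Ext}^1(\mathcal{FM},-)$ is the class of cotorsion modules. Cortés-Izurdiaga [C] extended this to further rings. To my knowledge the general case remained open.

For $\kappa>\aleph_1$, the closest results I know concern abelian groups. Dugas, Herden and Shelah [DHS] showed that $\mathcal P_\kappa^\perp$ is the class of cotorsion groups, in ZFC for $\kappa<\aleph_\omega$, and under $V=L$ for all $\kappa$. Shelah [Sh5] constructed $\kappa$-free groups with trivial dual for $\kappa<\aleph_{\omega_1\cdot\omega}$, and showed that this is the limit of ZFC for that problem.

### New results

Let $\kappa_*$ be the least cardinal with $\aleph_{\kappa_*}=\kappa_*$. The following three theorems are proved in ZFC.

**Theorem A.** *Let $R$ be any ring and let $\kappa<\kappa_*$ be regular and uncountable. Then $\mathcal P_\kappa$ is precovering if and only if $R$ is right perfect.*

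Šaroch's theorem is the case $\kappa=\aleph_1$.

**The range is optimal.** From infinitely many supercompact cardinals, Magidor and Shelah [MS] obtained a model in which every $\kappa_*$-free abelian group is free. In that model, for $R=\mathbb Z$ and every regular $\kappa>\kappa_*$, the class $\mathcal P_\kappa$ consists of the free groups and so is precovering. The cardinal $\kappa_*$ itself is singular.

The second theorem determines exactly which flat modules have $\mathcal{FM}$-precovers. Given a class $\mathcal Q$ of left modules, $M$ is *$\mathcal Q$-Mittag-Leffler* if $M\otimes\prod Q_s\to\prod(M\otimes Q_s)$ is injective for every family $(Q_s)$ in $\mathcal Q$.

**Theorem B.** *Let $R$ and $\mathcal Q$ be arbitrary. A module has a $\mathcal Q$-Mittag-Leffler precover if and only if it is $\mathcal Q$-Mittag-Leffler. A flat module has a flat $\mathcal Q$-Mittag-Leffler precover if and only if it is $\mathcal Q$-Mittag-Leffler. In particular, no flat module outside $\mathcal{FM}$ has an $\mathcal{FM}$-precover.*

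In contrast, the Bazzoni–Šťovíček description of $\mathcal{FM}^\perp$ fails for general rings.

**Theorem C.** *Let $R$ be a principal ideal domain with at least $\beth_\omega$ maximal ideals, for example $k[t]$ for a field $k$ with $|k|\ge\beth_\omega$. Let $Q$ be its field of fractions. There is $C\in\mathcal{FM}^\perp$ with $\operatorname{Ext}^1(Q,C)\neq0$.*

The main point in the proof of Theorem A is to let the module without a precover grow with $\kappa$. The combinatorics adapts ideas of Shelah [Sh3, Sh4, Sh5]: products of black boxes, two-dimensional ladders, and a division into cases according to the least $\lambda$ with $2^\lambda>2^\mu$. I prove the versions needed here. Theorem B uses tree modules and counting as in [Š1, Š2]. Theorem C uses Shelah's revised GCH in the manner of Kojman [K].

### Quoted results

Call an uncountable cardinal $\theta$ *incompact* if there is a non-free abelian group of size $\theta$ whose subgroups of smaller size are all free. For an ideal $J$, write $g<_Jh$ if $g(i)<h(i)$ outside a set in $J$. Suprema of functions are pointwise.

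**(Q1)** Incompact cardinals are regular, and $\aleph_n$ is incompact for $1\le n<\omega$ [EM]. If $\theta$ is incompact, so is $\aleph_{\theta+1}$ [MS].

**(Q2)** If $\theta$ is incompact, there is a family $(s_\xi)_{\xi<\theta}$ of countably infinite sets with no injective choice function and with the following property. Every subfamily of size $<\theta$ has a well-ordering in which each set has infinitely many elements outside the union of its predecessors. This is part of Shelah's reshuffling theorem [Sh1]; see [ES, §2, Theorem 3 and condition (iv)].

**(Q3)** Let $J$ be a proper ideal on a set of size $\le\tau$, where $\tau$ is infinite, and let $\rho\ge\tau^{+4}$ be regular. Let $(u_\alpha)_{\alpha<\rho}$ be a $<_J$-increasing sequence of ordinal functions. Suppose every $\beta<\rho$ of cofinality $\tau^{+3}$ has a club $C\subseteq\beta$ with $\sup_{\alpha\in C}u_\alpha<_Ju_\beta$. Then there is an *exact upper bound* $e$: all $u_\alpha<_Je$, and each $g<_Je$ satisfies $g<_Ju_\alpha$ for some $\alpha$. Moreover $\operatorname{cf}e(i)>\tau$ outside a set in $J$. This is due to Shelah; see [AM, Theorem 2.15 and Lemma 2.19].

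**(Q4)** Let $\nu\ge\beth_\omega$. For all sufficiently large regular $\tau<\beth_\omega$, there is a family of $\nu$ subsets of $\nu$, each of size $\tau$, such that every subset of size $\tau$ is covered by fewer than $\tau$ of them [Sh2].

## 2. Test modules

A family $(r_i)_{i\in I}$ in a free module $P$ is *split* if the induced map $R^{(I)}\to P$ is a split monomorphism. Equivalently, every assignment of values to the $r_i$, in any module, extends to a homomorphism on $P$.

In $P^{(Y)}\oplus R^{(T)}$, write $P^y$ and $r_i^y$ for the $y$-th copies of $P$ and $r_i$. Write $e_t$ for the basis elements of $R^{(T)}$.

**Lemma 2.1.** *Let $Y$ be well-ordered, and let $d_{y,i}\in R^{(T)}$ for $y\in Y$, $i\in I$. Suppose that for each $y$ there is $I_y\subseteq I$ such that:*

- *$(r_i)_{i\notin I_y}$ is split;*
- *for $i\in I_y$, the element $d_{y,i}$ has coefficient $1$ at some $e_{t(y,i)}$ which occurs in no other $d_{y',i'}$ with $y'\le y$.*

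*Then the family $(r_i^y-d_{y,i})_{y,i}$ is split.*

*Proof.* Given prescribed values, we define a homomorphism $\varphi$ by recursion on $y$. At stage $y$, first send to $0$ all unassigned basis elements occurring in the $d_{y,i}$, except the $e_{t(y,i)}$. Next define $\varphi$ on $P^y$ so as to obtain the prescribed values for $i\notin I_y$. Then define $\varphi(e_{t(y,i)})$ so as to obtain them for $i\in I_y$. At the end, send all unused basis elements to $0$. ∎

Let $I$ be an infinite directed poset. An *$I$-test* is a linearly independent, non-split family $(r_i)_{i\in I}$ in a free module $P$ with a basis of size $\le|I|$, such that $(r_i)_{i\not\ge i_0}$ is split for every $i_0\in I$. Its *test module* is $N=P/\sum r_iR$. This module is not projective.

**Lemma 2.2.** *Suppose $R$ is not right perfect. Then there is an $\omega$-test. For every incompact $\theta$ there is a $(\theta^+\times\theta)$-test, where $\theta^+\times\theta$ has the product order.*

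*Proof.* **An $\omega$-test.** Let $P$ be free on $(b_m)_{m<\omega}$. By Bass [B], there are $a_m\in R$ such that the family $r_m=b_m-b_{m+1}a_m$ is not split.

If $W\subseteq\omega$ is infinite, then $(r_m)_{m\notin W}$ is split. Indeed, send $b_m$ to $0$ for $m\in W$, and find the other values by downward recursion. Hence $(r_m)$ is an $\omega$-test. Downward recursion also shows that no tail $(r_m)_{m\ge m_0}$ is split, since otherwise the whole family would be.

**A $\theta$-test.** Take $(s_\xi)$ from (Q2). Enumerate $s_\xi=\{v_{\xi,m}:m<\omega\}$ injectively, put $T=\bigcup s_\xi$, and consider
$$r_m^\xi-e_{v_{\xi,m}}\in P^{(\theta)}\oplus R^{(T)}.$$
This family is independent. Order it lexicographically by $(\xi,m)$, which gives order type $\theta$. Its proper initial segments are split, by (Q2) and Lemma 2.1.

Suppose the whole family has a retraction $\varphi$ onto $R^{(\theta\times\omega)}$. Let $\varphi_\xi$ be its component in $R^{(\{\xi\}\times\omega)}$, and put $t_\xi=\{v\in s_\xi:\varphi_\xi(e_v)\ne0\}$. Each $t_\xi$ is infinite, since otherwise $\varphi_\xi|P^\xi$ would show that a tail of $(r_m)$ is split.

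Each $v$ lies in only finitely many $t_\xi$. So the graph joining $\xi$ and $\zeta$ when $t_\xi\cap t_\zeta\ne\emptyset$ has countable components. Countably many infinite sets have an injective choice function. Choosing one on each component contradicts (Q2).

**A $(\theta^+\times\theta)$-test.** Now let $(r_i)_{i<\theta}$ in $P$ be a $\theta$-test. The set $S=\{\delta<\theta^+:\operatorname{cf}\delta=\theta\}$ has order type $\theta^+$. Choose strictly increasing cofinal maps $\eta_\delta:\theta\to\delta$ for $\delta\in S$. Consider the independent family
$$r_i^\delta-e_{(\eta_\delta(i),i)}\in P^{(S)}\oplus R^{(\theta^+\times\theta)},\qquad(\delta,i)\in S\times\theta .$$

Fix $(\delta_0,i_0)$, and list $S\cap\delta_0$ in order type $\le\theta$. From some point on, each $\eta_\delta$ differs from all its predecessors in this list. By Lemma 2.1 we can realize any prescribed values for $\delta<\delta_0$. We can then realize those for $\delta\ge\delta_0$ and $i<i_0$ by choosing the map on $P^\delta$. So the required subfamilies are split.

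Suppose the whole family has a retraction $\varphi$. Choose $\delta\in S$ such that $\varphi(e_{(\beta,i)})$ is supported in $\delta\times\theta$ for all $\beta<\delta$ and $i<\theta$. Then the $\delta$-component of $\varphi|P^\delta$ is a retraction for $(r_i)$, a contradiction. ∎

## 3. A criterion for the absence of precovers

Fix a regular infinite cardinal $\theta$ and an infinite poset $I$ in which every subset of size $<\theta$ has an upper bound. Fix a regular $\kappa>|I|+\theta$. "For large $i$" means for all $i$ above some element of $I$.

A *system* is a set $X$ of functions on $I$, any two of which differ at all large $i$. Put $T(X)=\{(i,x(i)):i\in I,\ x\in X\}$. We use three definitions.

- For $Y\subseteq Y'\subseteq X$, the set $Y$ is *closed in $Y'$* if each $x\in Y'\setminus Y$ satisfies $x(i)\notin\{y(i):y\in Y\}$ for large $i$.
- A cardinal $\rho>\theta$ is *good* for $X$ if every $Y\subseteq X$ of size $\rho$ is the union of a continuous increasing chain $(Y_\alpha)_{\alpha<\operatorname{cf}\rho}$ of sets which have size $<\rho$ and are closed in $Y$.
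- For a nonempty set $A$, the system $X$ is *$A$-rich* if for every $F:A^I\to\{0,1\}$ there is $c:X\to\{0,1\}$ such that no $h:T(X)\to A$ satisfies
$$F\big((h(i,x(i)))_{i\in I}\big)=c(x)\quad\text{for all }x\in X.$$

Counting the functions $h$ and $c$ shows that
$$|A|^{|T(X)|}<2^{|X|}\ \Longrightarrow\ X\text{ is }A\text{-rich}.\tag{1}$$

**Proposition 3.1.** *Let $N$ be the test module of an $I$-test $(r_i)$ in $P$, and let $E$ be a finite set of cardinals. Suppose that for every nonempty set $A$ there is an $A$-rich system for which all cardinals in $(\theta,\kappa)\setminus E$ are good. Then $N$ has no $\mathcal P_\kappa$-precover.*

*Proof.* Suppose $f:A\to N$ is a $\mathcal P_\kappa$-precover. It has no section. Otherwise the $<\kappa$-generated module $N$ would be a summand of a projective submodule of $A$.

Put $n=|E|+1$. Successively choose systems $X_1,\dots,X_n$ as in the hypothesis, with $X_m$ being $A^{X_1\times\dots\times X_{m-1}}$-rich. Put $X=X_1\times\dots\times X_n$. The *nodes* of $x\in X$ are the tuples
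$$x[k,i]=\big(k,\,i,\,x_k(i),\,(x_l)_{l\ne k}\big),\qquad1\le k\le n,\ i\in I.$$
Let $T_Y$ be the set of nodes of members of $Y\subseteq X$. Call $x$ *$k$-new over $Y$* if $x[k,i]\notin T_Y$ for large $i$. An element which is $k$-new over two sets is $k$-new over their union.

**Step 1: orderings.** We prove the following by induction on $\rho=|Y|<\kappa$.

*Suppose each $y\in Y$ is given a set $D(y)\subseteq\{1,\dots,n\}$ with $|D(y)|>|E\cap(\theta,\rho]|$. Then $Y$ has a well-ordering in which each $y$ is $k$-new over its predecessors for some $k\in D(y)$.*

If $\rho\le\theta$, any ordering of type $\le\theta$ works. This is because, for every $k$, an element is $k$-new over any set of fewer than $\theta$ other elements.

Let $\rho>\theta$. Write the $k$-th projection of $Y$ as the union of a continuous chain $(Y_{k,\alpha})_{\alpha<\operatorname{cf}\rho}$ of sets of size $<\rho$, starting with $\emptyset$. If $\rho\notin E$, choose these sets closed in the projection. (If the projection has size $<\rho$, use $\emptyset$ followed by a constant chain.) Put $Y_\alpha=Y\cap\prod_kY_{k,\alpha}$.

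For $y\in Y_{\alpha+1}\setminus Y_\alpha$, choose $l$ with $y_l\notin Y_{l,\alpha}$. Then $y$ is $k$-new over $Y_\alpha$ for all $k\ne l$. If $\rho\notin E$, it is also $l$-new over $Y_\alpha$. If $\rho\in E$, delete $l$ from $D(y)$. The induction hypothesis now applies to each $Y_{\alpha+1}\setminus Y_\alpha$, and we concatenate the resulting orderings.

**Step 2: a $\kappa$-projective module.** For $Y\subseteq X$ put
$$L_Y=\big(P^{(Y)}\oplus R^{(T_Y)}\big)\Big/\Big\langle r_i^y-\sum_{k=1}^ne_{y[k,i]}:\ y\in Y,\ i\in I\Big\rangle,\qquad L=L_X .$$
Since the $r_i$ are independent, the natural maps $L_Y\to L$ are injective.

Let $|Y|<\kappa$. Apply Step 1 with $D(y)=\{1,\dots,n\}$, and then Lemma 2.1 with sets $I_y$ of the form $\{i:i\ge i_0\}$. The defining relations form a split family, so $L_Y$ is projective. It is also $<\kappa$-generated.

Projection onto $P^x$ induces $\pi_x:L\to N$, and $\pi_x(L_Y)\ne0$ exactly when $x\in Y$. So every chain of submodules $L_Y$ comes from a chain of sets $Y$. Hence $\{L_Y:|Y|<\kappa\}$ witnesses that $L\in\mathcal P_\kappa$.

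**Step 3: a map that does not lift.** Lift the quotient map $P\to N$ to $\varphi_0:P\to A$. Consider the abelian group
$$G=A^I\big/\{(\varphi(r_i))_i:\varphi\in\operatorname{Hom}(P,\operatorname{Ker}f)\},$$
and write $[a]$ for the class of $a\in A^I$. The element $\varepsilon=[(\varphi_0(r_i))_i]$ is nonzero, since otherwise some $\varphi_0-\varphi$ would induce a section of $f$.

Given $c:X\to\{0,1\}$, lift $\sum_xc(x)\pi_x$ to $h:L\to A$. On $P^x$, the map $h-c(x)\varphi_0$ takes values in $\operatorname{Ker}f$. Therefore
$$c(x)\varepsilon=\sum_{k=1}^n\big[(h(e_{x[k,i]}))_i\big]\qquad(x\in X).\tag{2}$$

For $m\le n$, put $X^m=X_1\times\dots\times X_m$, with nodes defined as above. Let $H_m\le G^{X^m}$ be the subgroup of all functions
$$x\mapsto\sum_{k=1}^m[(h(x[k,i]))_i],$$
where $h$ is any function from the nodes of $X^m$ to $A$. We construct $c_m:X^m\to\{0,1\}$ with $c_m\varepsilon\notin H_m$. For $m=n$ this contradicts (2).

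The set $X^0$ is a point and $H_0=0$, so take $c_0=1$. Suppose $c_{m-1}$ is given, and put $A'=A^{X^{m-1}}$. Each $a\in(A')^I$ determines a function $[a]\in G^{X^{m-1}}$. Put $F(a)=0$ if $[a]\in H_{m-1}$, and $F(a)=1$ otherwise. Let $c:X_m\to\{0,1\}$ be given by $A'$-richness, and set $c_m(x,z)=c_{m-1}(x)c(z)$.

Suppose $h$ witnesses $c_m\varepsilon\in H_m$. Define $h':T(X_m)\to A'$ by
$$h'(i,z(i))=\big(h((x,z)[m,i])\big)_{x\in X^{m-1}},$$
and put $a_z=(h'(i,z(i)))_i$. For fixed $z$, the terms with $k<m$ add up to an element of $H_{m-1}$. Hence
$$[a_z]\equiv c(z)\,c_{m-1}\varepsilon\pmod{H_{m-1}}.$$
So $F(a_z)=c(z)$ for all $z$, contrary to the choice of $c$. ∎

## 4. Rich systems and the proof of Theorem A

A set $Z$ of functions on a regular cardinal $\tau$ is *tree-like* if $z(i)=z'(i)$ implies $z(j)=z'(j)$ for all $j\le i$.

For regular uncountable $\rho$, a *$\rho$-chain* is a continuous increasing chain $(V_\alpha)_{\alpha<\rho}$ of sets of size $<\rho$. A *$\rho$-obstruction* in $Z$ consists of a $\rho$-chain, a stationary set $S\subseteq\rho$ of limit ordinals, and pairwise distinct $z_\alpha\in Z$ $(\alpha\in S)$ with $\operatorname{ran}z_\alpha\subseteq V_\alpha$.

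**Lemma 4.1.** *Let $\kappa=\aleph_\gamma$, and let $\tau$ be regular and uncountable with $\gamma<\tau<\kappa$. Let $\lambda>2^\kappa$ be regular, and let $Z$ be a tree-like family on $\tau$ with $|Z|\ge\lambda$.*

*(a) Some subfamily of size $\lambda$ has no $\rho$-obstruction with $\tau^{+4}\le\rho<\kappa$ and $\operatorname{cf}\alpha\ne\tau$ for all $\alpha\in S$.*

*(b) For each cardinal $\nu<\lambda$, some subfamily of size $\nu$ has no $\rho$-obstruction with $\tau<\rho<\kappa$.*

*Proof.* We may assume that all values of members of $Z$ are ordinals.

**Step 1: a directed product.** This is an argument in the style of Galvin and Hajnal. For an ordinal function $g$, call $D\subseteq\tau$ *$g$-full* if at least $\lambda$ members $z\in Z$ satisfy $z<g$ everywhere on $D$. Call $g$ *large* if $\tau$ is the union of a bounded set and fewer than $\tau$ $g$-full sets. Large functions exist. Eventual strict domination is well-founded because $\operatorname{cf}\tau>\omega$, so we may choose a large $f$ which is minimal for it.

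Let $J$ be the $\tau$-complete ideal generated by the bounded sets and by the sets $D$ which are $g$-full for some $g$ with $g<f$ on $D$. This ideal is proper. Otherwise, making the sets in a cover of $\tau$ disjoint and patching the functions $g$, we would get a large function eventually below $f$.

Hence some $f$-full set $D_0$ is not in $J$. Put $Z_0=\{z\in Z:z<f\text{ on }D_0\}$. From now on we compare functions only on $D_0$.

Let $g<f$ on $D_0$, and let $D\subseteq D_0$ with $D\notin J$. Fewer than $\lambda$ members of $Z$ satisfy $z<g$ on $D$. At most one satisfies $z=g$ on $D$, since $D$ is unbounded. As $2^\tau<\lambda$, all but fewer than $\lambda$ members of $Z_0$ satisfy $g<_Jz$. By regularity of $\lambda$,
$$\text{any fewer than }\lambda\text{ members of }\prod_{i\in D_0}f(i)\text{ have a strict }<_J\text{-bound in }Z_0.\tag{3}$$

The set $D=\{i\in D_0:\operatorname{cf}f(i)\le\kappa\}$ belongs to $J$. Indeed, $\prod_{i\in D}f(i)$ has a pointwise cofinal subset of size $\le\kappa^\tau<\lambda$, which contradicts (3) if $D\notin J$. Remove $D$ from $D_0$. The product in (3) is then closed under suprema of at most $\kappa$ functions.

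**Step 2: the subfamilies.** For each limit $\delta<\lambda$ with $\operatorname{cf}\delta<\kappa$, fix a club $C_\delta\subseteq\delta$ of order type $\operatorname{cf}\delta$. Using (3), choose a $<_J$-increasing sequence $(u_\xi)$ in $Z_0$ as follows.

- For (a), it has length $\lambda$, and $\sup_{\zeta\in C_\delta}u_\zeta<_Ju_\delta$ whenever $C_\delta$ is defined.
- For (b), it has length $\nu$, and $\sup_{\zeta\in C_\delta\cap\xi}u_\zeta<_Ju_\xi$ for all $\xi<\nu$ and all $\delta\le\nu$ for which $C_\delta$ is defined.

Suppose that $(V_\alpha)$, $S$ and $z_\alpha=u_{\xi_\alpha}$ form a forbidden $\rho$-obstruction. Let $\delta$ be least such that $\{\alpha\in S:\xi_\alpha<\delta\}$ is stationary, and replace $S$ by this set. Then
$$\text{the }\xi_\alpha\text{ are not bounded below }\delta\text{ on any stationary subset of }S.\tag{4}$$
Since the $\xi_\alpha$ are distinct, $\delta$ is a limit ordinal. They are cofinal in $\delta$, and the nonstationary ideal is $\rho$-complete, so $\operatorname{cf}\delta=\rho$. Also $\delta<\lambda$, and $\delta\le\nu$ in case (b). Enumerate $C_\delta$ increasingly as $(\delta_\alpha)_{\alpha<\rho}$.

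In each case we shall choose functions $(h_\alpha)_{\alpha<\rho}$, pointwise nondecreasing and continuous in $\alpha$, whose supremum $e$ satisfies $u_\xi<_Je$ for all $\xi<\delta$. Given such functions, there is a club of $\alpha$ such that, for all $i$, every ordinal in $V_\alpha$ below $e(i)$ is below $h_\alpha(i)$. This follows from $|V_\beta|+\tau<\rho$ and continuity. Intersecting $S$ with this club gives
$$u_{\xi_\alpha}<_Jh_\alpha\qquad(\alpha\in S).\tag{5}$$

**Step 3: proof of (b).** Take $h_\alpha=\sup_{\beta<\alpha}u_{\delta_\beta}$. If $\xi_\alpha\ge\delta_\alpha$, then $h_\alpha<_Ju_{\xi_\alpha}$ by construction, contrary to (5). So for each $\alpha\in S$ there is $\beta<\alpha$ with $\xi_\alpha<\delta_\beta$. Fodor's lemma now contradicts (4).

**Step 4: proof of (a).** If $\beta<\rho$ has cofinality $\tau^{+3}$, then $\{\alpha<\beta:\delta_\alpha\in C_{\delta_\beta}\}$ is a club in $\beta$. So (Q3) gives an exact upper bound $e$ of $(u_{\delta_\alpha})_{\alpha<\rho}$ with $\operatorname{cf}e(i)>\tau$ almost everywhere modulo $J$. We claim that $\operatorname{cf}e(i)=\rho$ almost everywhere.

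Suppose $D=\{i:\operatorname{cf}e(i)>\rho\}\notin J$. For $i\in D$, let $g(i)$ be the supremum of those $u_{\delta_\alpha}(i)$ which are below $e(i)$, and let $g=0$ elsewhere. Then $g<_Je$, but $g<_Ju_{\delta_\alpha}$ holds for no $\alpha$. This contradicts exactness.

Suppose $D=\{i:\operatorname{cf}e(i)=\rho'\}\notin J$, where $\tau<\rho'<\rho$. Choose $(g_\beta)_{\beta<\rho'}$, zero outside $D$, and pointwise increasing and cofinal in $e$ on $D$. By exactness, a single $u=u_{\delta_\alpha}$ satisfies $g_\beta<_Ju$ for all $\beta$. But $u<_Je$ and $\tau<\rho'$, so some $g_\beta$ exceeds $u$ almost everywhere on $D$. This is again a contradiction.

There are fewer than $\tau$ such cardinals $\rho'$, because $\gamma<\tau$. The claim follows from the $\tau$-completeness of $J$.

Change $e$ on a set in $J$ so that all its values have cofinality $\rho$. Let $(h_\alpha(i))_{\alpha<\rho}$ be increasing, continuous and cofinal in $e(i)$. For each $\alpha\in S$, (5) yields $\beta<\alpha$ such that $u_{\xi_\alpha}<h_\beta$ on a set not in $J$. If $\operatorname{cf}\alpha>\tau$, this is because there are only $\tau$ coordinates. If $\operatorname{cf}\alpha<\tau$, it is because $J$ is $\tau$-complete.

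By Fodor's lemma, $\beta$ is constant on a stationary set. Choose $\xi<\delta$ with $h_\beta<_Ju_\xi$. Then $\xi_\alpha<\xi$ on that set, contradicting (4). ∎

**Proposition 4.2.** *Let $\kappa=\aleph_\gamma$, and let $\theta$ be regular and uncountable with $\gamma<\theta$ and $\theta^{+\omega}\le\kappa$. Put $I=\theta^+\times\theta$. For every nonempty set $A$ there is an $A$-rich system on $I$ for which every cardinal in $[\theta^{+5},\kappa)$ is good.*

*Proof.* Choose a strong limit cardinal $\mu>|A|+2^\kappa$ of cofinality $\theta$. Then $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$. So
$$Z=\{(x{\restriction}i)_{i<\theta}\ :\ x:\theta\to\mu\}\tag{6}$$
is tree-like, has size $2^\mu$, and takes its values in a set $U$ of size $\mu$.

Let $\lambda$ be least with $2^\lambda>2^\mu$. Then $\mu<\lambda\le2^\mu$ and $2^{<\lambda}=2^\mu$. Moreover $\lambda$ is regular, since otherwise $2^\lambda=(2^{<\lambda})^{\operatorname{cf}\lambda}=2^\mu$.

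**Case 1: $\lambda<2^\mu$.** Apply Lemma 4.1(b) to $Z$, with $\lambda^+$ in place of $\lambda$, to get a subfamily $\{z_\xi:\xi<\lambda\}$. Let $X$ consist of the functions $(j,i)\mapsto z_\xi(i)$. Since $|T(X)|\le\mu$, it is $A$-rich by (1).

**Case 2: $\lambda=2^\mu$, and some tree-like family on $\theta^+$ of size $\lambda$ takes fewer than $\lambda$ values in total.** Apply Lemma 4.1(a) to this family and to $Z$. We get subfamilies $\{w_\xi:\xi<\lambda\}$ and $\{z_\xi:\xi<\lambda\}$ respectively. Let $X$ consist of the functions $(j,i)\mapsto(w_\xi(j),z_\xi(i))$. Since $|T(X)|<\lambda$, it is $A$-rich by (1).

**Case 3: $\lambda=2^\mu$, and there is no such family.** Put $\Omega=I\times U\times U$. As $2^{<\lambda}=\lambda$, we can list all functions $\beta\times\Omega\to A$, for $\beta<\lambda$, as $(p_\xi)_{\xi<\lambda}$.

For each $\delta<\lambda$ of cofinality $\theta^+$, fix a strictly increasing cofinal map $\eta_\delta:\theta^+\to\delta$. Let $K_\delta$ be the set of $p:\delta\times\Omega\to A$ such that $p|(\beta\times\Omega)\in\{p_\xi:\xi<\delta\}$ for all $\beta<\delta$. The sequences
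$$\big(p|(\eta_\delta(j)\times\Omega)\big)_{j<\theta^+}\qquad(p\in K_\delta)$$
are distinct and form a tree-like family with at most $|\delta|$ values. Hence $|K_\delta|<\lambda$.

Let $X$ be the set of pairs $x=(\delta,p)$ with $p\in K_\delta$. Choose an injection $x\mapsto z_x$ of $X$ into a subfamily of $Z$ given by Lemma 4.1(a). For each $\delta$, choose an injection $p\mapsto w_{(\delta,p)}$ of $K_\delta$ into a subfamily $W_\delta\subseteq Z$ given by Lemma 4.1(b). Identify $x=(\delta,p)$ with the function
$$(j,i)\mapsto\big(\eta_\delta(j),\,z_x(i),\,w_x(i)\big).$$
This makes $X$ a system. After rearranging coordinates, $T(X)\subseteq\lambda\times\Omega$, and the pairs $(\iota,x(\iota))$, for $\iota\in I$, lie in $\delta\times\Omega$.

Given $F$, put $c(x)=1-F\big((p(\iota,x(\iota)))_{\iota\in I}\big)$ for $x=(\delta,p)$. Given $h:T(X)\to A$, extend it to $\lambda\times\Omega$. For a club of $\delta$, all its restrictions to $\beta\times\Omega$ with $\beta<\delta$ are listed before $\delta$. Choose such a $\delta$ of cofinality $\theta^+$. Then $p=h|(\delta\times\Omega)$ lies in $K_\delta$, and $h$ fails to produce the value $c(x)$ at $x=(\delta,p)$. So $X$ is $A$-rich.

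**Regular cardinals are good.** Let $\rho\in[\theta^{+5},\kappa)$ be regular, and let $(Y_\alpha)$ be any $\rho$-chain with union $Y\subseteq X$. It suffices to show that $Y_\alpha$ is closed in $Y$ for a club of $\alpha$.

Otherwise there are a stationary set $S$ of limit ordinals and elements $y_\alpha\in Y\setminus Y_\alpha$ $(\alpha\in S)$ such that $y_\alpha(\iota)\in\{y(\iota):y\in Y_\alpha\}$ for cofinally many $\iota\in I$. Shrinking $S$, we may assume that the $y_\alpha$ are distinct, and that either all or none of the $\alpha\in S$ have cofinality $\theta$.

Let $V_\alpha$ be the set of all components of values of members of $Y_\alpha$. These sets form a $\rho$-chain. By tree-likeness, each component $z$ or $w$ of $y_\alpha$ has its whole range in $V_\alpha$. We obtain a forbidden obstruction as follows.

- In Case 1, use the $z$-components.
- In Cases 2 and 3, if no $\alpha\in S$ has cofinality $\theta$, use the $z$-components.
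- In Case 2, if all $\alpha\in S$ have cofinality $\theta$, use the $w$-components, for which $\tau=\theta^+$.
- In Case 3, if all $\alpha\in S$ have cofinality $\theta$, let $\delta_\alpha$ be the first entry of the pair $y_\alpha$. The set $V_\alpha$ contains $\theta^+$ values of $\eta_{\delta_\alpha}$. Hence so does some $V_\beta$ with $\beta<\alpha$, and $\delta_\alpha$ is a limit point of $V_\beta\cap\lambda$. By Fodor's lemma we may fix $\beta$. The set $V_\beta\cap\lambda$ has fewer than $\rho$ limit points, so we may also fix $\delta_\alpha=\delta$. Now the $w_{y_\alpha}$ are distinct and form an obstruction in $W_\delta$.

**Singular cardinals are good.** For regular $\rho'\in[\theta^{+5},\kappa)$, every subset of $X$ of size $<\rho'$ lies in a set of size $<\rho'$ which is closed in $X$. Otherwise we could build a $\rho'$-chain in which each $Y_{\alpha+1}$ contains a witness that $Y_\alpha$ is not closed, contrary to what we just proved.

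Let $\rho\in(\theta,\kappa)$ be singular. Then $\operatorname{cf}\rho\le|\gamma|<\theta$. By the preceding paragraph, any $Y\subseteq X$ of size $\rho$ is covered by sets $B_\beta$ $(\beta<\operatorname{cf}\rho)$ which have size $<\rho$ and are closed in $X$. A union of fewer than $\theta$ closed sets is closed. So $Y_\alpha=Y\cap\bigcup_{\beta<\alpha}B_\beta$ is the required chain. ∎

### Proof of Theorem A

Every $\kappa$-projective module is flat. Every projective module is $\kappa$-projective, by Kaplansky's decomposition theorem. So if $R$ is right perfect, $\mathcal P_\kappa$ is the class of projective modules, which is precovering. Assume now that $R$ is not right perfect.

Suppose $\kappa=\aleph_n$ with $n<\omega$. Take $\theta=I=\omega$ and $E=\{\aleph_1,\dots,\aleph_{n-1}\}$. For a strong limit $\mu>|A|$ of cofinality $\omega$, the system (6) is $A$-rich by (1). Lemma 2.2 and Proposition 3.1 give a module without a $\mathcal P_\kappa$-precover.

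For larger $\kappa$ we use the following claim: *for every infinite cardinal $\nu<\kappa_*$ there is an incompact $\theta$ with $\nu<\theta<\aleph_\nu$.*

If $\nu<\aleph_\omega$, take $\theta=\nu^+$. Otherwise $\nu=\aleph_\beta$ with $\omega\le\beta<\nu$. By induction there is an incompact $\theta'$ with $|\beta|<\theta'<\aleph_{|\beta|}\le\nu$. Then $\theta=\aleph_{\theta'+1}$ works, by (Q1).

Now let $\kappa=\aleph_\gamma$ with $\gamma\ge\omega$, and apply the claim to $\nu=|\gamma|$. Then $\gamma<\theta$ and $\theta^{+\omega}\le\aleph_\nu\le\kappa$. Lemma 2.2 gives a $(\theta^+\times\theta)$-test. By Proposition 4.2, Proposition 3.1 applies with $E=\{\theta^+,\dots,\theta^{+4}\}$. The test module has no $\mathcal P_\kappa$-precover. ∎

## 5. Proof of Theorem B

Let $\mathcal L$ be the class of $\mathcal Q$-Mittag-Leffler modules, or the class of flat ones. Let $f:A\to N$ be an $\mathcal L$-precover, with $N$ flat in the second case. From the definition, $\mathcal L$ is closed under direct sums, direct summands and directed unions of pure submodules. It suffices to prove that $f$ splits. We say that a map into $N$ *lifts* if it factors through $f$.

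Every map from a finitely presented module to $N$ lifts. In the first case, finitely presented modules belong to $\mathcal L$. In the second case, such a map factors through a free module.

**Lemma 5.1.** *For every infinite cardinal $\lambda$, each map from a $<\lambda$-presented module $M$ to $A$ factors through a $<\lambda$-presented member of $\mathcal L$.*

*Proof.* Write $A=\varinjlim A_i$ with the $A_i$ finitely presented, and free in the flat case. The lemma is clear if $M$ is finitely presented.

By [AH, Theorem 5.1], such a limit is $\mathcal Q$-Mittag-Leffler if and only if for each $i$ there is $j(i)\ge i$ with
$$\operatorname{Ker}(A_i\otimes Q\to A_{j(i)}\otimes Q)=\operatorname{Ker}(A_i\otimes Q\to A\otimes Q)\quad\text{for all }Q\in\mathcal Q.$$
Let $M$ be $\nu$-presented with $\aleph_0\le\nu<\lambda$. Consider the directed sets $W$ of at most $\nu$ indices which are closed under $i\mapsto j(i)$. Each $A_W=\varinjlim_{i\in W}A_i$ is $\nu$-presented, and belongs to $\mathcal L$ by the same criterion. The $A_W$ form a $\nu^+$-directed system with limit $A$. So $M\to A$ factors through one of them. ∎

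**Lemma 5.2.** *If $B$ is the limit of a well-ordered direct system $(B_\alpha,b_{\beta\alpha})$ in $\mathcal L$, then every map $g:B\to N$ lifts.*

*Proof.* We may assume that the system is indexed by a regular infinite cardinal $\theta$. Choose a strong limit $\mu>|A|+\theta+\sum|B_\alpha|$ of cofinality $\theta$. Let $X$ be the set of functions $\theta\to\mu$, and let $T$ be the set of their proper initial segments. Then $|X|=2^\mu$ and $|T|=\mu$.

For $x\in X$ and $b\in B_\alpha$, define $[x,\alpha,b]\in\prod_{t\in T}B_{\operatorname{dom}t}$ to have coordinate $b_{\beta\alpha}(b)$ at $x{\restriction}\beta$ for each $\beta\ge\alpha$, and $0$ elsewhere. Let $L_Y$ be generated by these elements with $x\in Y$, and put $L=L_X$. For $\alpha\le\beta$, the difference
$$[x,\alpha,b]-[x,\beta,b_{\beta\alpha}(b)]\tag{7}$$
depends only on $x{\restriction}\beta$, $\alpha$ and $b$.

Let $Y$ be finite and $x\notin Y$. Let $\beta$ be least such that $x{\restriction}\beta\ne y{\restriction}\beta$ for all $y\in Y$. We claim that
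$$L_{Y\cup\{x\}}=L_Y\oplus\bigoplus_{\alpha\ge\beta}[x,\alpha,B_\alpha].$$
If $\beta>0$, some $y\in Y$ satisfies $y{\restriction}\alpha=x{\restriction}\alpha$ for all $\alpha<\beta$. The elements (7) are then the same for $x$ and for $y$, so the right side generates. The sum is direct: evaluate a relation at $x{\restriction}\alpha$, where $\alpha\ge\beta$ is least with a nonzero term.

Thus, for finite $Y$, the module $L_Y$ lies in $\mathcal L$ and is pure in $L$. Hence $L\in\mathcal L$.

For $l\in L$, the image in $B$ of the coordinate of $l$ at $x{\restriction}\beta$ is constant for large $\beta$. Call it $\pi_x(l)$. So $\pi_x[y,\alpha,b]$ is the image of $b$ if $y=x$, and is $0$ otherwise. For each $W\subseteq X$, lift $\sum_{x\in W}g\pi_x$ to $h_W:L\to A$.

There are at most $\mu$ elements (7), and $|A|^\mu<2^{|X|}$. So there are $W\ne W'$ such that $h_W$ and $h_{W'}$ agree on all of them. Say $x\in W\setminus W'$. The maps $b\mapsto(h_W-h_{W'})[x,\alpha,b]$ are compatible with the direct system, and they induce a lift of $g$. ∎

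We now show, by induction on the infinite cardinal $\nu$, that every map $g:M\to N$ with $M$ $\nu$-presented lifts. Taking $g=\mathrm{id}_N$ then proves Theorem B.

Put $\lambda_\alpha=\aleph_0$ for finite $\alpha$, and $\lambda_\alpha=|\alpha|^+$ otherwise. By listing generators and relations, write $M=\varinjlim_{\alpha<\nu}M_\alpha$ with each $M_\alpha$ being $<\lambda_\alpha$-presented. We construct a direct system of $<\lambda_\alpha$-presented modules $B_\alpha\in\mathcal L$, together with compatible factorizations $M_\alpha\to B_\alpha\to N$ of the maps induced by $g$.

At stage $\alpha$, take the colimit of the diagram formed by the $M_\beta$ $(\beta\le\alpha)$, the $B_\beta$ $(\beta<\alpha)$ and the maps between them. This colimit is $<\lambda_\alpha$-presented and maps to $N$. Since $\lambda_\alpha\le\nu$, that map lifts, by induction or by the finitely presented case. By Lemma 5.1, the lift factors through a $<\lambda_\alpha$-presented module $B_\alpha\in\mathcal L$. This completes the construction.

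Now $g$ factors through $\varinjlim B_\alpha$, so it lifts by Lemma 5.2. ∎

## 6. Proof of Theorem C

Let $\Pi$ be a set of representatives of the primes of $R$. Let $\mathcal C$ be the class of torsion-free modules $L$ for which there is an infinite $\sigma<\beth_\omega$ such that each nonzero element of $L$ is divisible by fewer than $\sigma$ members of $\Pi$.

The class $\mathcal C$ is closed under submodules, and $Q\notin\mathcal C$. It contains $\mathcal{FM}$, because each element of a flat Mittag-Leffler module lies in a pure projective submodule.

**Claim.** *Every $L\in\mathcal C$ has a continuous filtration whose factors lie in $\mathcal C$ and have size $\le|R|$.*

We use induction on $\lambda=|L|>|R|$. It suffices to write $L$ as the union of a continuous chain of smaller submodules $H$, starting from $0$, with each $L/H\in\mathcal C$. The factors of such a chain lie in $\mathcal C$ and can be refined by induction.

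Fix $\sigma$ for $L$. Say that $\tau$ *fits* $\nu$ if every set of size $\le\nu$ has a family of at most $\nu$ subsets of size $\tau$ such that each subset of size $\tau$ contains one of them. Every $\nu\ge|R|$ is fitted by one of the countably many cardinals $(\sigma+\beth_m)^+$, $m<\omega$. To see this, take all subsets of size $\tau$ of the sets given by (Q4). Below, $\tau$ is always one of these cardinals.

Suppose $\tau$ fits $\nu\ge|R|$, and let $H\le L$ have size $\le\nu$. Then there is a pure submodule $H^*\supseteq H$ of size $\le\nu$ such that
$$y\in H+pL\text{ for at least }\tau\text{ primes }p\quad\Longrightarrow\quad y\in H^*.\tag{8}$$
Indeed, take a fitting family for $\Pi\times H$. For each member $u$ which is the graph of a partial function, at most one $y$ satisfies $y-a\in pL$ for all $(p,a)\in u$, because $\tau\ge\sigma$. Let $H^*$ be the pure closure of $H$ together with all these $y$. An element as in (8) determines a graph of size $\tau$. That graph contains some $u$, so the element lies in $H^*$.

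Now let $H$ be the union of a chain $(H_\alpha)$ of limit length with $H_\alpha^*\subseteq H_{\alpha+1}$, where the same $\tau$ is used throughout. Then $H$ is pure. For $y\notin H$, the sets $\{p:y\in H_\alpha+pL\}$ increase with $\alpha$ and have size $<\tau$. Their union therefore has size $\le\tau$. So $L/H\in\mathcal C$.

If $\operatorname{cf}\lambda=\omega$, iterating $H\mapsto H^*$ $\omega$ times puts any subset of size $<\lambda$ inside a submodule $H$ of size $<\lambda$ with $L/H\in\mathcal C$. An $\omega$-chain of such submodules exhausts $L$.

If $\operatorname{cf}\lambda>\omega$, a single $\tau$ fits cofinally many of the cardinals in $[|R|,\lambda)$. (For a successor $\lambda$, this means that it fits the predecessor.) Build a continuous chain $(H_\alpha)_{\alpha<\operatorname{cf}\lambda}$ of smaller submodules with union $L$, with $H_0=0$ and $H_\alpha^*\subseteq H_{\alpha+1}$. Keep only $H_0$ and the limit terms. This proves the Claim.

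Let $\mathcal S$ be a set of representatives of the members of $\mathcal C$ of size $\le|R|$. By the Claim and Eklof's lemma, $\mathcal S^\perp\subseteq\mathcal{FM}^\perp$. Since $R\in\mathcal S$, the class ${}^\perp(\mathcal S^\perp)$ consists of the direct summands of $\mathcal S$-filtered modules [GT, Corollary 6.14]. It remains to show that $Q$ is not such a summand.

Suppose $Q\subseteq L$, where $(L_\alpha)$ is an $\mathcal S$-filtration of $L$. The least $\alpha$ with $Q\cap L_\alpha\ne0$ is a successor $\beta+1$. Since $L/L_\alpha$ is torsion-free, $Q\subseteq L_\alpha$. So $Q$ embeds in $L_{\beta+1}/L_\beta\in\mathcal C$, a contradiction.

Hence some $C\in\mathcal S^\perp\subseteq\mathcal{FM}^\perp$ has $\operatorname{Ext}^1(Q,C)\ne0$. ∎
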